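\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{thmY}{Theorem (Yu)}
\newtheorem*{prevI}{Earlier work on inhomogeneous approximation}
\newtheorem*{prevM}{Earlier work on multiplicative approximation}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\epsilon}

\title{A sharp Erd\H{o}s--Vaaler theorem for fibred multiplicative Diophantine approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2020, Yu gave a condition under which the set
\[
\{x\in[0,1]:\|qx-\gamma\|\|q\beta-\gamma'\|<\psi(q)\text{ infinitely often}\}
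\]
has full measure for a non-monotonic $\psi$. He assumed that the pair $(\gamma,\beta)$ is Diophantine, and he used only those $q$ with $\|q\beta-\gamma'\|\ge q^{-\omega}$.

We remove both the joint condition and the cut-off, and obtain a zero--one law governed by the whole series $\sum\psi(q)/\|q\beta-\gamma'\|$. It holds if $\psi(q)=O(\min_{n\le q}\|n\beta\|)$ and $\|n\gamma\|\ge\exp(-n^C)$, and we show that both conditions are optimal. If $\gamma'$ satisfies the same condition as $\gamma$, then the law holds for every $\beta$ and every $\psi(q)=O(q^{-\delta})$. For Diophantine shifts we also count the solutions and find the critical rate of decay of $\psi$.
\end{abstract}

\section{Introduction}
\subsection{Background}
Fix real numbers $\beta,\gamma,\gamma'$ and a function $\psi:\N\to[0,\infty)$, which need not be monotonic. This paper concerns the Lebesgue measure of
\[
W(\psi,\beta,\gamma,\gamma')=\{x\in[0,1]:\|qx-\gamma\|\|q\beta-\gamma'\|<\psi(q)\text{ infinitely often}\},
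\]
where $\|\cdot\|$ is the distance to the nearest integer. Put
\begin{equation}\label{Phi}
\Phi(q)=\min\left\{\frac12,\frac{\psi(q)}{\|q\beta-\gamma'\|}\right\},
\end{equation}
with $0/0=0$ and $t/0=\infty$ for $t>0$. Up to a null set, $W(\psi,\beta,\gamma,\gamma')$ equals
\[
W(\Phi,\gamma)=\{x\in[0,1]:\|qx-\gamma\|<\Phi(q)\text{ infinitely often}\}.
\]
We ask when the following law holds:
\begin{equation}\label{law}
|W(\psi,\beta,\gamma,\gamma')|=\begin{cases}0&\text{if }\sum_q\Phi(q)<\infty,\\ 1&\text{if }\sum_q\Phi(q)=\infty.\end{cases}
\end{equation}
The convergence half is always true, by the Borel--Cantelli lemma.

\begin{prevI}\leavevmode
\begin{itemize}
\item Sz\"usz \cite{Sz}: divergence of $\sum\Phi(q)$ gives $|W(\Phi,\gamma)|=1$ if $\Phi$ is non-increasing.
\item Duffin--Schaeffer \cite{DS}, Ram\'irez \cite{R}: this fails for general $\Phi$, whatever $\gamma$ is. Further examples are in \cite{CHPR,HR}.
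\item Yu \cite{Yu2}: for irrational non-Liouville $\gamma$, monotonicity can be replaced by the bound $\Phi(q)=O(q^{-1}(\log\log q)^{-2})$.
\item Totient weights: divergence of $\sum\Phi(q)\phi(q)/q$ gives full measure. This is due to Koukoulopoulos and Maynard \cite{KM} for $\gamma=0$ and to Beresnevich, Hauke and Velani \cite{BHV} for rational $\gamma$. A recent preprint of OpenAI \cite{OAI} treats every $\gamma$.
\end{itemize}
\end{prevI}

\begin{prevM}\leavevmode
\begin{itemize}
\item Monotonic $\psi$: Gallagher's planar theorem \cite{G} was refined to fibres by Chow \cite{C} and by Chow and Technau \cite{CT}. A weighted variant is in \cite{LTZ}.
\item Arbitrary $\psi$: Hauke-Treuer and Ram\'irez \cite{HTR} removed monotonicity from Gallagher's theorem, and Tan and Zhou \cite{TZ} did so for all shifts. These results concern almost all pairs $(x,\beta)$, and do not apply to a prescribed $\beta$.
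\end{itemize}
\end{prevM}

Our starting point is Main Theorem I of \cite{Yu}, which treats a prescribed $\beta$ with neither monotonicity nor totient weights.

\begin{thmY}
Let $\psi(q)=O((q\log q(\log\log q)^2)^{-1})$. Suppose that the pair $(\gamma,\beta)$ is Diophantine, that is, $\|n_1\gamma+n_2\beta\|\gg(|n_1|+|n_2|)^{-C}$ for some $C$ and all non-zero $(n_1,n_2)\in\Z^2$. If $\omega>0$ is small enough and
\[
\sum_{q:\ \|q\beta-\gamma'\|\ge q^{-\omega}}\frac{\psi(q)}{\|q\beta-\gamma'\|}=\infty,
\]
then $|W(\psi,\beta,\gamma,\gamma')|=1$.
\end{thmY}

The cut-off discards the $q$ for which $\|q\beta-\gamma'\|$ is smallest, and it forces $\Phi(q)=O(q^{\omega-1})$ for the others. Without it, $\Phi$ need not tend to zero. For example, let $\beta$ be the golden ratio, let $\gamma'=0$, and let $\psi(q)=1/q$ on a sequence of Fibonacci numbers $q_j$ with $\phi(q_j)/q_j\le2^{-j}$ and $\psi=0$ elsewhere. Then $\Phi(q_j)\gg1$, while $\sum\Phi(q)\phi(q)/q$ converges. So theorems about decaying $\Phi$, or with totient weights, do not give (\ref{law}).

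\subsection{Results in this paper}
\subsubsection{General parameters}
\begin{defn}
A real number $\gamma$ is \emph{moderate} if $\|n\gamma\|\ge\exp(-n^C)$ for some $C\ge1$ and all $n\ge2$. It is \emph{Diophantine} if $\|n\gamma\|\ge n^{-C}$ for some $C\ge1$ and all $n\ge2$.
\end{defn}
The Diophantine numbers are the irrational non-Liouville numbers. They are all moderate, and so are many Liouville numbers. Write
\[
f_\beta(q)=\min_{1\le n\le q}\|n\beta\|,\qquad \Psi(N)=2\sum_{q\le N}\Phi(q).
\]

\begin{theorem}[Main theorem]\label{MAIN}
Let $\gamma$ be moderate, let $\beta,\gamma'$ be real, and let $\delta>0$. Assume one of the following:
\begin{itemize}
\item[(a)] $\psi(q)=O\big(f_\beta(q)+q^{-\delta}\|q\beta-\gamma'\|\big)$;
\item[(b)] $\gamma'$ is moderate and $\psi(q)=O(q^{-\delta})$.
\end{itemize}
Then (\ref{law}) holds. If moreover $\gamma$ is Diophantine and $\sum\Phi(q)=\infty$, then for every $\eps>0$ and almost every $x$,
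\begin{equation}\label{count}
\#\{q\le N:\|qx-\gamma\|\|q\beta-\gamma'\|<\psi(q)\}=\Psi(N)+O\big(\Psi(N)^{1/2+\eps}\big)\quad(N\to\infty).
\end{equation}
\end{theorem}

\begin{remark}
Under Yu's bound on $\psi$, the cut-off can therefore be dropped for every $\beta$ when $\gamma'$ is moderate. It can also be dropped for every $\gamma'$ when $\|n\beta\|\gg(n\log n(\log\log n)^2)^{-1}$, which is true of almost all $\beta$.

The second term in (a) is included so that Yu's theorem is a special case. If $\psi(q)=O(1/q)$ and $\omega<1$, then the restriction of $\psi$ to $\{q:\|q\beta-\gamma'\|\ge q^{-\omega}\}$ satisfies (a) for every $\beta$. Main Theorem II of \cite{Yu} follows in the same way.
\end{remark}

Neither the class of moderate numbers nor the bound $f_\beta$ can be enlarged in (a).

\begin{theorem}\label{SHARP}
Let $\beta$ be irrational, $\gamma'=0$ and $F:\N\to(0,\infty)$. In each of the following cases there is $\psi=O(F)$ with $\sum\Phi(q)=\infty$ and $|W(\psi,\beta,\gamma,0)|=0$:
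\begin{itemize}
\item[(i)] $\gamma$ is not moderate and $F=f_\beta$;
\item[(ii)] $\gamma$ is arbitrary and $F(q)/f_\beta(q)\to\infty$;
\item[(iii)] $\gamma$ is arbitrary, $F$ is non-increasing, $F(q)=O(F(2q))$, and $F$ is not $O(f_\beta)$.
\end{itemize}
\end{theorem}

By (iii), Yu's theorem becomes false if one simply deletes the cut-off: take $\gamma'=0$ and a Diophantine pair in which $\|q\beta\|<q^{-2}$ infinitely often. We always have $f_\beta(q)\le1/q$, and $f_\beta(q)\gg1/q$ exactly when $\beta$ is badly approximable. Hence the two theorems settle the classical Erd\H{o}s--Vaaler range $\psi(q)=O(1/q)$ of \cite{V}.

\begin{corollary}
Let $\beta$ be irrational and $\gamma$ real. The law (\ref{law}) holds for all $\gamma'$ and all $\psi(q)=O(1/q)$ if and only if $\beta$ is badly approximable and $\gamma$ is moderate.
\end{corollary}

\subsubsection{Diophantine parameters}
When both shifts are Diophantine, we can determine how much decay is needed in (b). Let $\log_k$ be the $k$-fold iterated logarithm, and put
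\[
L(q)=\exp\left(\frac{\log_2q\,\log_3q}{\log_4q}\right)\qquad(\log_4q\ge1).
\]
Extend $L$ continuously to smaller $q$ as a constant, so that it is non-decreasing.

\begin{theorem}\label{DIO}
Let $\gamma,\gamma'$ be Diophantine and let $\beta$ be real. If $\psi(q)=O(L(q)^{-c})$ for some $c>1$, then (\ref{law}) holds, and so does (\ref{count}) in the case of divergence. On the other hand, (\ref{law}) fails for some $\psi\le1/L$.
\end{theorem}

We do not prove (\ref{count}) for Liouville $\gamma$. Theorem \ref{SHARP} shows that (b) needs some condition on $\gamma'$, but we do not claim that ours is the weakest.

\section{Notation}
\begin{itemize}
\item $\Phi$: a function $\N\to[0,1/2]$. In Sections \ref{prelim} and \ref{inter} it need not come from (\ref{Phi}).
\item $A_q=\{x\in[0,1]:\|qx-\gamma\|<\Phi(q)\}$, a set of measure $|A_q|=2\Phi(q)$.
\item $\mu(S)=\sum_{q\in S}\Phi(q)$. Here $S$ is always a finite subset of the support of $\Phi$.
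\item $x\sim X$ means $X\le x<2X$. A dyadic number is $2^i$ with $i\in\Z$.
\item $e(x)=e^{2\pi ix}$ and $x^+=\max\{x,0\}$. Logarithms are natural and $p$ is a prime.
\item $d,d_3,\phi,\Lambda$: the divisor, ternary divisor, Euler and von Mangoldt functions.
\item Implied constants may depend on $\beta,\gamma,\gamma',\psi,\Phi$ and on fixed parameters such as $\alpha,D_0,\eta,\eps,B$. They do not depend on $S$ or on the dyadic ranges being summed.
\end{itemize}

\section{Preliminaries}\label{prelim}
We use freely the estimates of Chebyshev and Mertens, the bound $d(q)=q^{o(1)}$, and $\sum_{n\le x}d_3(n)^2\ll x(\log2x)^8$. The Erd\H{o}s--Tur\'an inequality \cite[Theorem 1.21]{DT} says that for each integer $H\ge1$, the proportion of a finite sequence $(x_i)$ lying in an arc $I\subset\mathbb R/\Z$ is
\[
|I|+O\Big(\frac1H+\sum_{k=1}^H\frac1k\,\big|\text{mean of }e(kx_i)\big|\Big).
\]
The next lemma is a special case of \cite[Lemma 1.5]{H}.

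\begin{lemma}\label{GK}
Let $\varphi_q\ge|A_q|$ and $\sum\varphi_q=\infty$. Suppose that for all $m<n$,
\[
\int_0^1\Big(\sum_{m<q\le n}(\one_{A_q}(x)-|A_q|)\Big)^2dx\ll\sum_{m<q\le n}\varphi_q.
\]
Then $\sum_{q\le N}(\one_{A_q}(x)-|A_q|)=O((\sum_{q\le N}\varphi_q)^{1/2+\eps})$ for each $\eps>0$ and almost all $x$.
\end{lemma}

Let $\gamma$ be irrational, with convergents $P_\nu/Q_\nu$. Then
\begin{equation}\label{cf}
\frac1{2Q_{\nu+1}}<|Q_\nu\gamma-P_\nu|<\frac1{Q_{\nu+1}},\qquad\|j\gamma\|>\frac1{2Q_{\nu+1}}\quad(0<j<Q_{\nu+1}).
\end{equation}
For $t>0$, let $G(t)$ be the least $n\ge1$ with $\|n\gamma\|\le2/t$. Dirichlet's theorem gives $G(t)\le\max\{1,t\}$. The integers $j$ with $\|j\gamma\|\le1/t$ include $0$ and are at least $G(t)$ apart, so
\begin{equation}\label{bohr}
\#\{1\le j\le Y:\|j\gamma\|\le1/t\}\le Y/G(t).
\end{equation}
If $\gamma$ is moderate, then $\log(2+t)\ll G(t)^C$ and $\log Q_{\nu+1}\ll Q_\nu^C$. If $\gamma$ is Diophantine, then $t\ll G(t)^C$.

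For $q,r$ in the support of $\Phi$ and \emph{any} positive integers $a,b$, put
\begin{equation}\label{kernel}
K(q,r,a,b)=\frac1{ab}\sum_{k\ne0}\frac{\sin(2\pi kb\Phi(q))\sin(2\pi ka\Phi(r))}{\pi^2k^2}\,e(k(a-b)\gamma).
\end{equation}

\begin{lemma}\label{overlap}
If $q/r=a/b$ in lowest terms, then $K(q,r,a,b)=|A_q\cap A_r|-|A_q||A_r|$. For any $a,b$, with $s=b\Phi(q)$ and $s'=a\Phi(r)$, we have
\[
|K(q,r,a,b)|\le\frac{2\Phi(q)\Phi(r)}{\max\{s,s'\}},
\]
and $K(q,r,a,b)=-4\Phi(q)\Phi(r)$ if $\|(a-b)\gamma\|\ge s+s'$.
\end{lemma}
\begin{proof}
The function $\chi_s(x)=\#\{j\in\Z:|x+j|<s\}$ on $\mathbb R/\Z$ has mean $2s$ and Fourier coefficients $\sin(2\pi ks)/(\pi k)$. We have $\one_{A_q}(x)=\chi_{\Phi(q)}(qx-\gamma)$. If $q/r=a/b$ in lowest terms, the solutions of $jq=j'r$ are $(j,j')=(kb,ka)$, so Parseval's identity gives the first claim. In general,
\[
abK(q,r,a,b)=(\chi_s*\chi_{s'})((a-b)\gamma)-4ss'.
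\]
Since $|\chi_s-2s|\le1$ for every $s$, this is at most $2\min\{s,s'\}$ in modulus. The convolution vanishes at $x$ if $\|x\|\ge s+s'$.
\end{proof}

Finally we need a bound for small divisors, which we prove by Rankin's method.

\begin{lemma}\label{div}
Let $1<c'<c$. If $N\in\N$ and $V\ge L(N)^c$, then $\#\{v\le V:v\mid N\}\ll V(\log V)^{-c'}$.
\end{lemma}
\begin{proof}
We may assume that $N$ is large. Put $z=\log N$, $u_0=\log_3N/\log_4N$ and $\sigma=\log u_0/\log z$. Then $V=z^u$ with $u\ge cu_0$. For $p\le z$, convexity gives $p^\sigma\le1+u_0\log p/\log z$. At most $z$ primes $p>z$ divide $N$, and each has $p^{\sigma-1}\le u_0/z$. Hence $\sum_{p\mid N}p^{\sigma-1}\le\log\log z+O(u_0)$, and $\sum_{m\mid N}m^{\sigma-1}\ll e^{O(u_0)}\log z$. Therefore
\[
\sum_{\substack{v\mid N\\v\le V}}\log v\le\sum_{m\mid N}\sum_{\substack{n\mid N\\n\le V/m}}\Lambda(n)\ll\sum_{m\mid N}\min\{V/m,z\}\le\sum_{m\mid N}(V/m)^{1-\sigma}z^\sigma\ll V^{1-\sigma}e^{O(u_0)}\log z.
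\]
So the number of $v$ is $\ll\sqrt V+V\exp(-(1+o(1))u\log u_0)$. This suffices, because $\log\log V=\log u+\log_3N\le(1/c+o(1))u\log u_0$.
\end{proof}

\section{Outline of the proofs}
We estimate the sum of $|A_q\cap A_r|$ over pairs $q,r$. Write $q/r=a/b$ in lowest terms. As in \cite{Yu2,Yu}, the size of the intersection is governed by $\|(a-b)\gamma\|$. The difficulty is that $a$ and $b$ depend on $q$ and $r$ jointly. Lemma \ref{sep} reduces the problem to sums in which
\[
a=muv',\qquad b=nu'v,
\]
where $m,n$ are fixed, $u,v$ depend only on $q$, and $u',v'$ depend only on $r$. The reduction keeps the signs of the summands. If $u'$ has a long enough range, we then find cancellation in $e(knu'v\gamma)$. If not, we need to know that $\Phi(N/v)$ is large for only a few $v$, whatever $N$ is. We call such $\Phi$ thin.

The fibre enters only through statements of this kind. Under (a), the integers $r$ with $\Phi(r)$ large and $r/N$ of small height correspond to nearby points of a planar lattice. This gives the fractions $r/N$ a small common denominator, however large $N$ is. Under (b), two such integers produce a good rational approximation to $\gamma'$. Neither argument uses equidistribution of $(q\gamma,q\beta)$, so no joint condition and no cut-off are needed.

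For Liouville $\gamma$, some pairs behave as though $\gamma$ were rational. We make the sets in these pairs disjoint by deleting some numerators. For moderate $\gamma$, a positive proportion of the numerators survives.

\section{Bounding intersections}\label{inter}
In this section $\gamma$ is moderate. We state the two results first, since only their statements are used later.

\begin{defn}
The function $\Phi$ is \emph{thin} if there is $\eta\in(0,1)$ such that for each $B\ge1$,
\begin{equation}\label{thin}
\#\{v\le V:v\mid N,\ \Phi(N/v)\ge1/(t^3V)\}\ll_BV(\log V)^{-1-\eta}
\end{equation}
uniformly for $N\in\N$, $V\ge2$ and $t\ge1$ with $G(t)\le(\log V)^B$.
\end{defn}

Fix $\alpha\in(0,1/4]$ and $D_0\in(0,2^{-28}]$. For dyadic $D_1,D_2$ put $D=\max\{D_1,D_2\}$. Call $(D_1,D_2)$ \emph{critical} if $D\le D_0$ and $\min\{D_1,D_2\}\ge D^2$. In that case define $\nu$ and $J$ by
\[
Q_\nu\le D^{-\alpha}<Q_{\nu+1},\qquad J=Q_{\nu+1}/2.
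\]
In all other cases put $J=1$. A pair $(q,r)$ in the support of $\Phi$, with $q/r=a/b$ in lowest terms, determines $D_1,D_2$ through $b\Phi(q)\sim D_1$ and $a\Phi(r)\sim D_2$. We call the pair \emph{resonant} if $\max\{a,b\}<J$.

\begin{lemma}\label{var}
If $\Phi$ is thin and $\eps>0$ is small enough, then for all $S$,
\[
\Big|\sum_{\substack{(q,r)\in S^2\\\text{not resonant}}}\big(|A_q\cap A_r|-|A_q||A_r|\big)\Big|\ll\mu(S)^{1+2\eps}.
\]
\end{lemma}

\begin{lemma}\label{res}
Let $(q,r)$ be resonant with $q\ne r$. Suppose that $|qx-j-\gamma|<\Phi(q)$ and $|rx-j'-\gamma|<\Phi(r)$ for some $x$ and some integers $j,j'$. Then
\[
Q_\nu\mid a-b,\qquad a\mid jQ_\nu+P_\nu,\qquad b\mid j'Q_\nu+P_\nu,\qquad|Q_\nu\gamma-P_\nu|<4D.
\]
\end{lemma}
\begin{proof}
Write $P=P_\nu$, $Q=Q_\nu$ and $l=bj-aj'$. Since $bq=ar$, we have $|(a-b)\gamma-l|<4D$. By (\ref{cf}),
\[
|(a-b)P-lQ|\le|a-b||Q\gamma-P|+4DQ<\tfrac12+4D^{3/4}<1.
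\]
Thus $(a-b)P=lQ$. So $(a-b,l)$ is a non-zero integer multiple of $(Q,P)$, which gives the first and last claims. The same equation reads $b(jQ+P)=a(j'Q+P)$, which gives the other two.
\end{proof}

For the rest of this section, $0<\eps\le1/20$ and $\theta=1/2+\eps$.

\subsection{Separating the variables}
Given $M,M'\in\N$, write
\begin{equation}\label{uv}
\frac M{M'}=\frac mn,\qquad\frac qM=\frac uv,\qquad\frac r{M'}=\frac{u'}{v'}
\end{equation}
in lowest terms. Then $q/r=muv'/(nu'v)$, though this fraction need not be reduced.

The next proof treats one prime at a time. Either the valuations can be fixed at no cost, or they concentrate at one value. This dichotomy comes from Koukoulopoulos and Maynard \cite{KM}, in the form given by Green and Walker \cite[Lemma 2.1]{GW} and used in \cite{HVW}. Those arguments discard exceptional pairs by positivity. We use an exact identity instead, which allows summands of either sign.

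\begin{lemma}\label{sep}
Let $\mathcal K:S^2\times\N^2\to\mathbb C$ be any function. Suppose that for all $M,M'\in\N$ and $S',S''\subset S$,
\begin{equation}\label{sephyp}
\Big|\sum_{q\in S',\,r\in S''}\mathcal K(q,r,muv',nu'v)\Big|\le c(m,n)\big(\mu(S')\mu(S'')\big)^\theta.
\end{equation}
Then
\begin{equation}\label{sepcon}
\Big|\sum_{q,r\in S}\mathcal K\Big(q,r,\frac q{\gcd(q,r)},\frac r{\gcd(q,r)}\Big)\Big|\ll_\eps\mu(S)^{2\theta}\Big(\sum_{\gcd(m,n)=1}c(m,n)^4(mn)^{1-5\eps}\Big)^{1/4}.
\end{equation}
\end{lemma}
\begin{proof}
If $q,r,M,M'$ have $p$-adic valuations $i,j,k,l$, then the valuations of $(muv',nu'v)$ are
\[
\pi_{k,l}(i,j)=\big((k-l)^++(i-k)^++(l-j)^+,\ (l-k)^++(j-l)^++(k-i)^+\big).
\]
Those of the reduced pair in (\ref{sepcon}) are $\pi_{i,j}(i,j)$. Note that
\begin{equation}\label{agree}
\pi_{k,k}(i,j)=\pi_{i,j}(i,j)\quad\text{if }i=k\text{ or }j=k.
\end{equation}

We process in turn the primes that divide some element of $S$. At each stage the sum in (\ref{sepcon}) is written as a finite sum of \emph{pieces}. A piece is given by a sign, non-empty sets $S',S''\subset S$, and integers $M,M'$ composed of processed primes. Its value is $\pm\sum_{S'\times S''}\mathcal K(q,r,a,b)$, where $(a,b)$ has valuations $\pi_{k,l}(i,j)$ at processed primes and $\pi_{i,j}(i,j)$ at the others. Its weight is $(\mu(S')\mu(S''))^\theta$. Let $w(m,n)$ be the total weight of the pieces with $M/M'=m/n$ in lowest terms, and put
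\[
\mathcal W=\sum_{m,n}w(m,n)^{4/3}(mn)^{-\lambda},\qquad\lambda=\frac{1-5\eps}3\ge\frac14.
\]
At the start there is one piece, and $\mathcal W^{3/4}=\mu(S)^{2\theta}$.

Take a piece and a new prime $p$. Let $S'_i,S''_j$ be the subsets on which the valuation is $i$ and $j$. Put $x_i=\mu(S'_i)/\mu(S')$ and $y_j=\mu(S''_j)/\mu(S'')$. Choose $k\ge0$ to maximise $x_ky_k$, and put $\xi=1-x_ky_k$. Then $1-x_k\le\xi$ and $1-y_k\le\xi$. As $2\theta\ge1$, Cauchy--Schwarz gives, for each $h\in\Z$,
\begin{equation}\label{off}
\sum_{\substack{i-j=h\\i,j\ne k}}(x_iy_j)^\theta\le\xi^{2\theta}.
\end{equation}
We split the piece in one of two ways. In either, $w_h$ denotes the total weight of the new pieces in which $M/M'$ has been multiplied by $p^h$, divided by the old weight.

\emph{First way.} Use the pieces $S'_i\times S''_j$, with $M,M'$ multiplied by $p^i,p^j$. Then
\[
w_0\le(1-\xi)^\eps\sum_i\sqrt{x_iy_i}\le1-\eps\xi,
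\]
and $w_h\le2\xi^\theta+\xi^{2\theta}$ for $h\ne0$ by (\ref{off}). Hence
\[
\sum_hp^{-\lambda|h|}w_h^{4/3}\le1-\eps\xi+O(p^{-\lambda}\xi^{4\theta/3}).
\]
We use this splitting if the left side is at most $1$. Otherwise $\xi\ll p^{-(1-5\eps)/(1-4\eps)}$, and we use the next one.

\emph{Second way.} Take $S'\times S''$ with both $M$ and $M'$ multiplied by $p^k$. By (\ref{agree}), this has the correct summand outside $(S'\setminus S'_k)\times(S''\setminus S''_k)$. Subtract its restriction to that product set. Then add the pieces $S'_i\times S''_j$ of the first way with $i,j\ne k$. By (\ref{off}), $w_0\le1+2\xi^{2\theta}$ and $w_h\le\xi^{2\theta}$ for $h\ne0$.

In both cases,
\[
\sum_hp^{-\lambda|h|}w_h^{4/3}\le1+O(p^{-\tau}),\qquad\tau=\frac{(1+2\eps)(1-5\eps)}{1-4\eps}>1.
\]
Apply Minkowski's inequality in the variable $h$ to the old pieces with a given $(m,n)$. Since $p\nmid mn$, this shows that $\mathcal W$ grows by a factor of at most $1+O(p^{-\tau})$. So at the end $\mathcal W^{3/4}\ll\mu(S)^{2\theta}$. Every piece then has the form in (\ref{sephyp}), and the left side of (\ref{sepcon}) is at most $\sum w(m,n)c(m,n)$. H\"older's inequality completes the proof.
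\end{proof}

\subsection{A counting lemma}
A \emph{box} is a set $\mathcal B=\{(u,v,u',v')\in\N^4:u\sim U,\ v\sim V,\ u'\sim U',\ v'\sim V'\}$ with dyadic sides $U,V,U',V'\ge1$. Fix $D_1,D_2$. Let $\kappa_{\mathcal B}(m,n)$ be the proportion of $\mathcal B$ on which $a=muv'$ and $b=nu'v$ satisfy
\begin{equation}\label{near}
\max\{a,b\}\ge J,\qquad\|(a-b)\gamma\|\le4D.
\end{equation}
Put $\kappa(m,n)=\min\{1,D+\sup_{\mathcal B}\kappa_{\mathcal B}(m,n)\}$.

\begin{lemma}\label{avg}
There is $c_0=c_0(\gamma,\alpha)>0$ such that for critical $(D_1,D_2)$ and dyadic $M_1,M_2\ge1$,
\[
\frac1{M_1M_2}\sum_{m\sim M_1,\,n\sim M_2}\kappa(m,n)\ll D^{c_0}(\log2M_1M_2)^8.
\]
\end{lemma}
\begin{proof}
Put $W=\exp(D^{-\alpha/48})$.

\emph{Case I: boxes with all sides at most $W$.} Fix one, and let $X=M_1UV'$ and $Y=M_2U'V$, so that $a<8X$ and $b<8Y$. If (\ref{near}) has a solution, then $\max\{X,Y\}\gg Q_{\nu+1}$. By (\ref{cf}), among any $Q_{\nu+1}$ consecutive integers $j$ there are $O(1+DQ_{\nu+1})$ with $\|j\gamma\|\le4D$. Fixing whichever of $a,b$ has the shorter range, we find that (\ref{near}) holds for
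\[
\ll XY(1/Q_{\nu+1}+D)\ll XYD^\alpha
\]
pairs $(a,b)$. Each pair comes from at most $d_3(a)d_3(b)$ of the $XY$ tuples $(m,n,u,v,u',v')$. By Cauchy--Schwarz, the mean of $\kappa_{\mathcal B}$ over $m,n$ is $\ll D^{\alpha/2}(\log2XY)^8$. There are $O((\log W)^4)$ such boxes, so together they contribute
\[
\ll D^{\alpha/2}(\log W)^{12}(\log2M_1M_2)^8=D^{\alpha/4}(\log2M_1M_2)^8.
\]

\emph{Case II: boxes with a side larger than $W$.} Let $H=\lfloor G(W^{1/2}/2)^{1/5}\rfloor$. Then $1\le H\le W^{1/2}$. Since $\gamma$ is moderate, $H\gg(\log W)^{1/(5C)}$, which is a fixed negative power of $D$. Call $m$ bad if $\|sm\gamma\|\le2W^{-1/2}$ for some $1\le s\le H^2$. By (\ref{bohr}), the number of bad $m\sim M_1$ is at most $\sum_{s\le H^2}2sM_1/H^5\le2M_1/H$. So pairs with $m$ or $n$ bad contribute $O(1/H)$.

Suppose that neither is bad and that $U>W$; the other three sides are treated in the same way. Let $1\le k\le H$. The integers $v'$ with $\|kmv'\gamma\|\le W^{-1/2}$ include $0$ and are more than $H$ apart. So they form a proportion at most $2/H$ of the $v'\sim V'$. For any other $v'$, the mean of $e(kmuv'\gamma)$ over $u\sim U$ is $O(W^{-1/2})$. Thus the mean of $e(k(a-b)\gamma)$ over $\mathcal B$ is $O(1/H)$. The Erd\H{o}s--Tur\'an inequality gives $\kappa_{\mathcal B}(m,n)\ll D+H^{-1/2}$, uniformly in $\mathcal B$.
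\end{proof}

\subsection{The separated sums: proof of Lemma \ref{var}}
Fix dyadic $D_1,D_2$. We apply Lemma \ref{sep} to
\[
\mathcal K(q,r,a,b)=K(q,r,a,b)\,\one[b\Phi(q)\sim D_1,\ a\Phi(r)\sim D_2,\ \max\{a,b\}\ge J].
\]
Fix $M,M',S',S''$ as in (\ref{sephyp}), use the notation (\ref{uv}), and put
\[
Z_0=\max\{D_1,D_1^{-1}\}\max\{D_2,D_2^{-1}\},\qquad Z=mnZ_0.
\]

\subsubsection*{Step 1: Cells and boxes}
Divide $S'$ into cells by the conditions $u\sim U$ and $v\Phi(q)\sim R$, with $U,R$ dyadic. Divide $S''$ in the same way by $u'\sim U'$ and $v'\Phi(r)\sim R'$. A pair of cells contributes to (\ref{sephyp}) only if
\begin{equation}\label{match}
D_1/4<nU'R<2D_1,\qquad D_2/4<mUR'<2D_2.
\end{equation}
So each cell is paired with at most nine others. Fix such a pair of cells. Let $\Sigma$ be its contribution, and let $\Sigma_{V,V'}$ be the part with $v\sim V$ and $v'\sim V'$. Put
\[
\Theta_{V,V'}=\frac{Dmn}{D_1D_2}\,|\Sigma_{V,V'}|.
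\]
The terms of $\Sigma_{V,V'}$ correspond to distinct points of a box $\mathcal B$. Every non-zero term has
\[
\Phi(q)\Phi(r)\le\frac{4D_1D_2}{ab}\le\frac{4D_1D_2}{mn\,\#\mathcal B}.
\]
By Lemma \ref{overlap}, each term adds $O(1/\#\mathcal B)$ to $\Theta_{V,V'}$, and only $O(D/\#\mathcal B)$ if $\|(a-b)\gamma\|>4D$. Therefore
\begin{equation}\label{triv}
\Theta_{V,V'}\ll\kappa(m,n),\qquad\Theta_{V,V'}\ll\Delta\Delta'.
\end{equation}
Here $\Delta$ is the proportion of pairs $u\sim U$, $v\sim V$ that come from the first cell, and $\Delta'$ is the analogue for the second.

\subsubsection*{Step 2: Cancellation}
Let $t=\max\{1,R^{-1/3}\}$ and $g=G(t)$. We claim that
\begin{equation}\label{cancel}
\Theta_{V,V'}\ll Z^{3/2}\min\{g,V\}^{-1/2}.
\end{equation}
Since $\Theta_{V,V'}\ll1$, we may assume that $g>Z^3$. Then $t\ge g>Z$, so $R=t^{-3}$, and (\ref{match}) gives $U'\ge t^2/4$. In the critical case $Q_\nu\le Z<g$, so $\|Q_\nu\gamma\|>2/t$. By (\ref{cf}) this gives $J<t/4\le U'\le b$. Hence in all cases the condition $\max\{a,b\}\ge J$ holds on the whole box.

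Fix $u$ and $v'$, and write $\rho_v=v\Phi(Mu/v)\in[R,2R)$. Then $b\Phi(q)=nu'\rho_v$, so the condition $b\Phi(q)\sim D_1$ confines $u'$ to an interval $I_v$. Neither $a$ nor $a\Phi(r)$ depends on $v$. Expanding the first sine in (\ref{kernel}) into exponentials, we obtain
\[
\Theta_{V,V'}\ll Z\sum_{k\ne0}\frac{\sigma_k}{k^2},\qquad
\sigma_k=\max_{u,\pm}\frac1{U'V}\sum_{u'\sim U'}\Big|\sum_v\frac Vv\one_{I_v}(u')\,e\big(knu'(\pm\rho_v-v\gamma)\big)\Big|.
\]
Here $v$ runs over those $v\sim V$ for which $(u,v)$ comes from the first cell. Apply Cauchy--Schwarz in $u'$ and sum the geometric series. This gives
\[
\sigma_k^2\le\frac1{U'V^2}\sum_{v_1,v_2}\min\big\{U',\|kn(v_1-v_2)\gamma+\zeta_{v_1,v_2}\|^{-1}\big\},\qquad|\zeta_{v_1,v_2}|\le|k|nR.
\]
Suppose that $|k|\le t/2$. As $n\le Z<t$, we have $|\zeta_{v_1,v_2}|\le1/(2t)$. The pairs with $\|kn(v_1-v_2)\gamma\|>1/t$ contribute at most $2t/U'\le8/t$. The diagonal contributes at most $1/V$. By (\ref{bohr}), the remaining pairs contribute at most $2|k|n/g$. So
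\[
\sigma_k^2\ll|k|Z/\min\{g,V\}.
\]
This also holds for $|k|>t/2$, since $\sigma_k\le1$. Summing over $k$ proves (\ref{cancel}). By symmetry, (\ref{cancel}) also holds with $V',R'$ in place of $V,R$.

\subsubsection*{Step 3: Summing over boxes and cells}
Choose $B$ so large that $12/B\le\eps/4$ and $(1-8/B)(1+\eta)\ge1+\eta/2$. There are two possibilities.
\begin{itemize}
\item If $g\le(\log2V)^B$, apply (\ref{thin}) for each $u$, with $N=Mu$ and with $2V$ in place of $V$. This gives $\Delta\ll(\log2V)^{-1-\eta}$.
\item If $g>(\log2V)^B$, then (\ref{cancel}) gives $\Theta_{V,V'}^{4/B}\ll Z^{6/B}(\log2V)^{-2}$.
\end{itemize}
The same alternative holds for $V'$. Write $\Theta=\Theta^{1-8/B}\Theta^{4/B}\Theta^{4/B}$, and bound the first factor using $\Theta\ll\Delta\Delta'$. In each of the four cases we get
\[
\Theta_{V,V'}\ll Z^{\eps/4}(\log2V\,\log2V')^{-1-\eta/2}.
\]
Take the geometric mean of this bound and $\Theta_{V,V'}\ll\kappa(m,n)$, with weights $1-\eta/4$ and $\eta/4$. Since $(1-\eta/4)(1+\eta/2)>1$, the result is summable over dyadic $V,V'$. Hence
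\[
|\Sigma|\ll\frac{D_1D_2}{Dmn}\,Z^{\eps/4}\kappa(m,n)^{\eta/4}.
\]
If the two cells have $\mu$-measures $\mu_1,\mu_2$, then Lemma \ref{overlap} also gives $|\Sigma|\le2\mu_1\mu_2/D$. Take the geometric mean of these two bounds with weights $1-\theta$ and $\theta$. By Cauchy--Schwarz, the sum of $(\mu_1\mu_2)^\theta$ over paired cells is at most $9(\mu(S')\mu(S''))^\theta$. So (\ref{sephyp}) holds with
\[
c(m,n)\ll\frac1D\Big(\frac{D_1D_2}{mn}\,Z^{\eps/4}\kappa(m,n)^{\eta/4}\Big)^{1-\theta}.
\]

\subsubsection*{Step 4: Summing over $D_1,D_2$}
We have $1\le4(1-\theta)\le2$. By Lemmas \ref{overlap} and \ref{sep}, the non-resonant pairs belonging to $(D_1,D_2)$ contribute
\[
\ll\mu(S)^{1+2\eps}\cdot\frac{(D_1D_2)^{1/2-\eps}Z_0^{\eps/8}}D\cdot\Big(\sum_{m,n}\frac{\kappa(m,n)^{\eta/4}}{(mn)^{1+\eps/2}}\Big)^{1/4}.
\]
The last factor is always $O(1)$. In the critical case it is $O(D^{c_0\eta/16})$, by Lemma \ref{avg} and Jensen's inequality on each dyadic range of $m,n$.

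Write $\min\{D_1,D_2\}=2^{-i}D$. The middle factor is at most $2^{-i/3}D^{-\eps}$ for $D\ge1$, and at most $2^{-i/3}D^{-3\eps}$ for $D<1$. So the sum over $D>D_0$ converges. If $D\le D_0$ and $(D_1,D_2)$ is not critical, then $2^{-i}<D$. The middle factor is then at most $2^{-i/6}D^{1/6-3\eps}$, which is summable. Finally, the critical terms are summable if $\eps<c_0\eta/48$. Neither $c_0$ nor $\eta$ depends on $\eps$, so this proves Lemma \ref{var}.\qed

\section{Proofs of Theorem \ref{MAIN} and the first part of Theorem \ref{DIO}}
\begin{lemma}\label{asym}
Suppose that $\gamma$ is Diophantine and that the function (\ref{Phi}) is thin with divergent sum. Then (\ref{count}) holds for almost all $x$.
\end{lemma}
\begin{proof}
Take $\tau\ge2$ with $\|n\gamma\|\gg n^{-\tau}$, and put $\alpha=1/(2\tau)$. In the critical case $\|Q_\nu\gamma\|\gg D^{1/2}$, so $\|Q_\nu\gamma\|\ge4D$ if $D_0$ is small. By Lemma \ref{res}, $A_q\cap A_r$ is empty for resonant pairs with $q\ne r$. Lemma \ref{var} now gives
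\[
\int_0^1\Big(\sum_{q\in S}(\one_{A_q}(x)-|A_q|)\Big)^2dx\ll\mu(S)+\mu(S)^{1+2\eps}.
\]
For $m<n$ we have
\[
(\Psi(n)-\Psi(m))^{1+2\eps}\le\Psi(n)^{1+2\eps}-\Psi(m)^{1+2\eps}\ll\sum_{m<q\le n}|A_q|\Psi(q)^{2\eps}.
\]
Apply Lemma \ref{GK} with $\varphi_q=|A_q|(1+\Psi(q))^{2\eps}$, for arbitrarily small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}]
We may assume that $\sum\Phi(q)=\infty$. For $N\in\N$ and $T\ge3$, define
\[
\mathcal N(N,T)=\Big\{r\in\N:\Phi(r)\ge\frac1T,\ \frac{\max\{N,r\}}{\gcd(N,r)}\le T\Big\}.
\]
Let $E(N,T)$ be the least common multiple of the numbers $N/\gcd(N,r)$ with $r\in\mathcal N(N,T)$. It divides $N$. Every $r\in\mathcal N(N,T)$ lies in $[N/T,NT]$ and satisfies $\|r\beta-\gamma'\|\le T\psi(r)$.

\subsubsection*{Step 1: A small common denominator}
We show that there is a constant $C_1$ such that, whenever $r,r'\in\mathcal N(N,T)$ are distinct,
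\begin{equation}\label{rigid}
\log E(N,T)\le\Big(\log T+\frac{|r-r'|}{\gcd(r,r')}\Big)^{C_1}.
\end{equation}
The base is at least $2$, so constant factors can be absorbed into $C_1$.

Assume (b). Write $r/r'=a/b$ in lowest terms, so that $a,b\le T^2$. Since $br=ar'$,
\[
\exp(-|a-b|^C)\ll\|(a-b)\gamma'\|\le b\|r\beta-\gamma'\|+a\|r'\beta-\gamma'\|\ll T^{3+\delta}N^{-\delta}.
\]
Thus $\log E(N,T)\le\log N\ll\log T+|a-b|^C$, which gives (\ref{rigid}).

Assume (a). If some $r\in\mathcal N(N,T)$ has $f_\beta(r)<r^{-\delta}\|r\beta-\gamma'\|$, then $1/T\le\Phi(r)\ll r^{-\delta}$. In that case $\log N\ll\log T$ and we are done. So suppose that $0<\psi(r)\ll f_\beta(r)$ on all of $\mathcal N(N,T)$.

Consider the elements $r\sim X$ of $\mathcal N(N,T)$ in one dyadic range, and fix one of them, $r_0$. Put $f=f_\beta(X)>0$. Every non-zero point of the lattice
\[
\Gamma=\Big\{\Big(\frac nX,\frac{n\beta-l}f\Big):n,l\in\Z\Big\}
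\]
has sup norm at least $1$. Since $\|(r-r_0)\beta\|\ll Tf$, there is $\mathbf w_r\in\Gamma$ of norm $O(T)$ with first coordinate $(r-r_0)/X$. Choose $r_1,r_2$, possibly equal, so that $\mathbf w_{r_1},\mathbf w_{r_2}$ span the same real subspace as all the $\mathbf w_r$. Let $I$ be the index of $\Z\mathbf w_{r_1}+\Z\mathbf w_{r_2}$ in the intersection of $\Gamma$ with this subspace. Each coset has a representative of norm $O(T)$, so $I\ll T^2$. Taking first coordinates, we get
\[
Ir\in\Z r_0+\Z r_1+\Z r_2
\]
for all our $r$. With $a_i=N/\gcd(N,r_i)$, it follows that $N/\gcd(N,r)$ divides $Ia_0a_1a_2\ll T^5$. There are $O(\log T)$ dyadic ranges, so $\log E(N,T)\ll(\log T)^2$. This gives (\ref{rigid}).

\subsubsection*{Step 2: $\Phi$ is thin}
In (\ref{thin}) we may assume that $V$ is large in terms of $B$. Put $T=t^3V$. Since $\gamma$ is moderate, $\log T\ll(\log V)^{BC}$. Each $v$ counted in (\ref{thin}) has $N/v\in\mathcal N(N,T)$, and so divides $E=E(N,T)$.

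If these $v$ are at least $(\log V)^2$ apart, there are $O(V(\log V)^{-2})$ of them. Otherwise apply (\ref{rigid}) to $r=N/v$ and $r'=N/v'$ with $0<|v-v'|<(\log V)^2$. As $|r-r'|/\gcd(r,r')\le|v-v'|$, we get $\log E\le(\log V)^{O(B)}$. Hence $L(E)^2\le V$, and Lemma \ref{div} applies to $E$. So $\Phi$ is thin with $\eta=1/2$. For Diophantine $\gamma$, Lemma \ref{asym} now completes the proof.

\subsubsection*{Step 3: Restricting the numerators}
For general moderate $\gamma$ we use a variant of the shift-reduced fractions of Schmidt \cite{S} and Chow--Technau \cite{CT}; see also \cite{AHR,TZ}. Take $\alpha=1/4$ and $D_0=2^{-28}$. For $q$ in the support of $\Phi$, define $\nu=\nu(q)$ by
\begin{equation}\label{nuq}
Q_\nu^4\le2/\Phi(q)<Q_{\nu+1}^4.
\end{equation}
Put $E_q=E(q,Q_{\nu+1}^4)$ and $Y_q=\max\{1,(\log E_q)^{1/C_2}\}$, where $C_2$ is a large constant. Call $j\in\Z$ admissible for $q$ if
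\[
\gcd(jQ_\nu+P_\nu,E_q)\le Y_q.
\]
Let $A_q^*\subset A_q$ be the set of $x\in[0,1]$ with $|qx-j-\gamma|<\Phi(q)$ for some admissible $j$.

We claim that $A_q^*\cap A_r^*$ is empty if $(q,r)$ is resonant and $q\ne r$. Suppose not. Let $j,j'$ be the admissible numerators at a common point, and let $a,b,D,\nu$ belong to the pair $(q,r)$. By symmetry assume $a>b$. Lemma \ref{res} and (\ref{cf}) give $D>1/(8Q_{\nu+1})$. Also $Q_{\nu+1}>D^{-1/4}\ge2^7$. Hence
\[
2Q_\nu^{-4}\ge2D>\Phi(q)\ge\frac{D^2}b>\frac2{64Q_{\nu+1}^3}>2Q_{\nu+1}^{-4},
\]
and the same bounds hold for $\Phi(r)$. So $\nu=\nu(q)$, both $q$ and $r$ lie in $\mathcal N(q,Q_{\nu+1}^4)$, and $a\mid E_q$. By Lemma \ref{res}, $Q_\nu\le a-b$, so $\log Q_{\nu+1}\ll a^C$. Now (\ref{rigid}) gives $\log E_q<a^{C_2}$ if $C_2$ is large enough. Since $a\ge2$, this means $Y_q<a$. But $a\mid jQ_\nu+P_\nu$, so $j$ is not admissible. This proves the claim.

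With Lemma \ref{var}, the claim gives
\begin{equation}\label{second}
\sum_{q,r\in S}|A_q^*\cap A_r^*|\ll1\qquad\text{if }\mu(S)\le2.
\end{equation}

Next we show that the density $\rho_q$ of the admissible $j$ is $\gg1$. Choose $j$ uniformly modulo $E_q$. The $p$-parts of $\gcd(jQ_\nu+P_\nu,E_q)$ are independent, and $p^k$ divides this gcd with probability at most $p^{-k}$. Fix $C_3$ with $\sum_{p\le z}\log p/(p-1)\le C_3\log z$ for all $z\ge1$, and take $z=Y_q^{1/(2C_3)}$. By Markov's inequality applied to its logarithm, the $z$-smooth part of the gcd is at most $Y_q$ with probability at least $1/2$. Also, by Mertens' estimate,
\[
\sum_{\substack{p\mid E_q\\p>z}}\frac1p\le\sum_{z<p\le Y_q^{C_2}}\frac1p+\frac{2\log E_q}{Y_q^{C_2}}\ll1.
\]
So the rest of the gcd equals $1$ with probability $\gg1$. Thus $\rho_q\gg1$.

\subsubsection*{Step 4: Full measure}
We finish as in \cite[Theorem 6]{BHV}. By M\"obius inversion, an interval of length $y$ contains $\rho_qy+O(d(q)^2)$ admissible $j$. So for a fixed finite union of intervals $I\subset[0,1]$,
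\[
|A_q^*\cap I|=2\Phi(q)(\rho_q|I|+o(1))\qquad(q\to\infty).
\]
Suppose that $\Omega=[0,1]\setminus\bigcup_{q\ge q_0}A_q$ has positive measure for some $q_0$. Given $0<\zeta<|\Omega|/2$, choose $I$ with $|I\triangle\Omega|\le\zeta$. Then choose $S$ with $1\le\mu(S)\le2$ and $\min S$ large. By Cauchy--Schwarz and (\ref{second}),
\[
|\Omega|\ll\sum_{q\in S}|A_q^*\cap I|=\int_{I\setminus\Omega}\sum_{q\in S}\one_{A_q^*}(x)\,dx\ll\zeta^{1/2},
\]
with constants independent of $\zeta$. This is false for small $\zeta$. Hence $|\limsup A_q|=1$.
\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{DIO}]
By Lemma \ref{asym} it is enough to show that $\Phi$ is thin. Fix $c_1\in(1,c)$ and $0<\eta<\min\{1,c_1-1\}$. In (\ref{thin}) we have $t\ll(\log V)^{BC}$, and we may assume that $V$ is large. If $V\ge L(N)^{c_1}$, use Lemma \ref{div}.

Otherwise $N$ is large and $V\le\sqrt N$. Put $z=\log N$, and note that $\log V\ll(\log z)^2$. Since $L(\sqrt N)=L(N)^{1+o(1)}$, each counted $v$ satisfies
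\begin{equation}\label{tiny}
\|(N/v)\beta-\gamma'\|\le t^3V\psi(N/v)\le L(N)^{c_1-c+o(1)}.
\end{equation}
This is eventually smaller than any fixed negative power of $z$.

As $N$ has $O(z)$ prime factors, only $O(V/z)$ of its divisors $v\le V$ have a prime factor above $z^2$. Any other $v$ can be written as $v=hs$, where $s\le z^3$ and either $h=1$ or $s>z$. Suppose that two distinct counted values $hs_1,hs_2$ share the same $h$. Multiplying (\ref{tiny}) by $s_1$ and $s_2$ respectively, and subtracting, gives
\[
\|(s_1-s_2)\gamma'\|\le2z^3L(N)^{c_1-c+o(1)}.
\]
This is impossible for large $N$, because $\gamma'$ is Diophantine and $0<|s_1-s_2|\le z^3$. So $h$ determines $v$. The total count is therefore $O(1+V/z)=O(V(\log V)^{-2})$.
\end{proof}

\section{Counterexamples: proofs of Theorem \ref{SHARP} and the second part of Theorem \ref{DIO}}
A \emph{$\zeta$-cluster} is a non-zero, finitely supported function $\Phi_0:\N\to[0,1/2]$ whose sets $A_s$ satisfy
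\[
\Big|\bigcup_sA_s\Big|\le\zeta\min\Big\{1,\sum_s\Phi_0(s)\Big\}.
\]
Both constructions below descend from the example of Duffin and Schaeffer \cite{DS}. The use of a Bohr set in the first follows \cite{R,HR}, and dilates of such configurations also appear in \cite{HR}. Other examples for Liouville shifts are in \cite{CHPR}.

\begin{lemma}\label{cl1}
For all real $\gamma$ and all $\zeta>0$, there are $\zeta$-clusters with $\Phi_0\le1/L$ and $\sum\Phi_0(s)\ge1$, supported beyond any given bound.
\end{lemma}
\begin{proof}
We use de Bruijn's estimates for smooth numbers; see \cite{HT}. As $u\to\infty$ with $u\le\log\log z$, the number of integers up to $z^u$ with no prime factor above $z$ is
\[
z^u\exp\big(-u(\log u+\log\log u-1+o(1))\big).
\]
Let $z\to\infty$, and put $y=\log\log z$ and $u_0=y/\log y$. Let $\mathcal V$ be the set of $z$-smooth integers in $(z^{u_0+1},z^{u_0+2}]$. For $u_0+1\le u\le u_0+2$, the exponential factor above is $\exp(-y+(1+o(1))u_0)$. Partial summation gives
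\[
\sum_{v\in\mathcal V}\frac1v\ge e^{(1+o(1))u_0}-1\to\infty.
\]
Let $N$ be the least common multiple of all $z$-smooth integers up to $z^{u_0+2}$. Then $z\ll\log N\ll u_0z$, so $L(N)=z^{u_0+o(1)}$. Hence $v\ge L(N)\ge L(N/v)$ on $\mathcal V$, and $\min_{\mathcal V}N/v\to\infty$.

Fix an integer $H\ge\max\{2,3/\zeta\}$, and take $z$ so large that $\sum_{\mathcal V}1/v\ge H^2$. There is an arc $I$ of length $1/H$ such that $\sum1/v\ge H$ over those $v\in\mathcal V$ with $v\gamma\in I$ modulo $1$. Put $\Phi_0(N/v)=1/(Hv)$ for these $v$, and $\Phi_0=0$ elsewhere. If $x\in A_{N/v}$, then $\|Nx-v\gamma\|<1/H$. So $Nx$ lies in a fixed arc of length $3/H$, and the union has measure at most $\zeta$.
\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{DIO}]
Let $\Phi_*$ be the sum of disjointly supported $2^{-j}$-clusters from Lemma \ref{cl1}, over $j\ge1$. Then $\sum\Phi_*(q)=\infty$, and $|W(\Phi_*,\gamma)|=0$ by the Borel--Cantelli lemma. Take $\psi(q)=\Phi_*(q)\|q\beta-\gamma'\|$. Since $\gamma'$ is irrational, $\|q\beta-\gamma'\|$ vanishes for at most one $q$. For all other $q$ we have $\Phi(q)=\Phi_*(q)$.
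\end{proof}

\begin{lemma}\label{cl2}
If $\gamma$ is not moderate, then for each $\zeta>0$ there is a $\zeta$-cluster with $\Phi_0(s)\le s^{-2}$.
\end{lemma}
\begin{proof}
Let $H$ be a large integer. As $\gamma$ is not moderate, there are integers $P$ and $Q\ge2$ with $|\gamma-P/Q|\le\exp(-5(HQ)^H)$. Put $k=HQ$, and let $X$ be the product of the primes in $(k,k^H]$. Then $X\le4^{k^H}$, so $|\gamma-P/Q|\le X^{-3}$. Let $S$ be the set of divisors $s$ of $X$ such that $X/s$ has exactly $k$ prime factors. This set is non-empty for large $H$. Put $\Phi_0(s)=s/X^3\le s^{-2}$ on $S$, and $\Phi_0=0$ elsewhere. By Mertens' estimate, for $s\in S$,
\[
\frac{\phi(s)}s\le\exp\Big(1-\sum_{k<p\le k^H}\frac1p\Big)\ll\frac1H.
\]

Let $\mathcal G_s=s^{-1}\Z/\Z$. A non-generator of $\mathcal G_s$ lies in $\mathcal G_{s/p}$ for some $p\mid s$. It therefore lies in $\mathcal G_{sp'/p}$ for each of the $k$ primes $p'\mid X/s$, and $sp'/p\in S$. So at most $k^{-1}\sum_Ss$ points are non-generators of some $\mathcal G_s$ with $s\in S$. Consequently
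\begin{equation}\label{groups}
\sum_{c\bmod Q}\#\bigcup_{\substack{s\in S\\s\equiv c\ (\mathrm{mod}\ Q)}}\mathcal G_s\le\frac Qk\sum_{s\in S}s+\sum_{s\in S}\phi(s)\ll\frac1H\sum_{s\in S}s.
\end{equation}
Each class $c$ that meets $S$ is coprime to $Q$. So there is $x_c$ with $sx_c\equiv P/Q\pmod1$ for all $s\equiv c\pmod Q$. For such $s\in S$, every $x\in A_s$ has $\|s(x-x_c)\|<2s/X^3$. That is, $x$ is within $2X^{-3}$ of $x_c+\mathcal G_s$. By (\ref{groups}), $|\bigcup A_s|\ll H^{-1}\sum\Phi_0(s)$, with an absolute constant. Since $\sum\Phi_0(s)\le2$, it remains only to take $H$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SHARP}]
There is a constant $C_\beta\ge1$ such that for each $X$, infinitely many $n$ satisfy
\begin{equation}\label{embed}
\|sn\beta\|\le C_\beta s^2f_\beta(sn)\qquad(1\le s\le X).
\end{equation}
Indeed, if $\beta$ is badly approximable, let $n$ be any convergent denominator of $\beta$. Then $\|sn\beta\|\le s/n$ and $f_\beta(sn)\gg1/(sn)$. Otherwise let $n$ be a convergent denominator whose successor exceeds $Xn$. Then $f_\beta(sn)=\|n\beta\|$.

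For each $j\ge1$ take a $2^{-j}$-cluster $\Phi_j$, from Lemma \ref{cl2} in case (i) and from Lemma \ref{cl1} in the other cases. We claim that infinitely many $n$ satisfy
\begin{equation}\label{fit}
\Phi_j(s)\|sn\beta\|\le C_\beta F(sn)\qquad\text{for all }s.
\end{equation}
Let $X$ bound the support of $\Phi_j$. In cases (i) and (ii), (\ref{fit}) follows from (\ref{embed}) for large $n$. In case (iii) we have $\liminf\|n\beta\|/F(n)=0$, since otherwise monotonicity would give $F=O(f_\beta)$. Also $F(Xn)\gg_XF(n)$. So $X\|n\beta\|\le F(Xn)$ infinitely often, which implies (\ref{fit}).

Let $\mu_j=\sum_s\Phi_j(s)$. For each $j$ choose $\lceil1/\mu_j\rceil$ values of $n$ satisfying (\ref{fit}), so that all the sets $n\operatorname{supp}\Phi_j$ are disjoint. On these sets put $\psi(sn)=\Phi_j(s)\|sn\beta\|$, and put $\psi=0$ elsewhere. Then $\psi\le C_\beta F$ and $\Phi(sn)=\Phi_j(s)$. Each $j$ contributes at least $1$ to $\sum\Phi(q)$, so the series diverges. The map $x\mapsto nx$ preserves Lebesgue measure modulo $1$. Hence the union of the sets $A_q$ belonging to $j$ has measure at most
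\[
\lceil1/\mu_j\rceil\,2^{-j}\min\{1,\mu_j\}\le2^{1-j}.
\]
The Borel--Cantelli lemma gives $|W(\psi,\beta,\gamma,0)|=0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AHR} D. Allen, M. Hauke-Treuer and F. Ram\'irez, \emph{The inhomogeneous Khintchine theorem in dimension two}, arXiv:2605.19582.
\bibitem{BHV} V. Beresnevich, M. Hauke and S. Velani, \emph{Borel--Cantelli, zero-one laws and inhomogeneous Duffin--Schaeffer}, preprint (2024).
\bibitem{C} S. Chow, \emph{Bohr sets and multiplicative Diophantine approximation}, Duke Math. J. \textbf{167} (2018), 1623--1642.
\bibitem{CHPR} S. Chow, M. Hauke, A. Pollington and F. Ram\'irez, \emph{General Duffin--Schaeffer-type counterexamples in Diophantine approximation}, arXiv:2504.16565.
\bibitem{CT} S. Chow and N. Technau, \emph{Littlewood and Duffin--Schaeffer-type problems in Diophantine approximation}, Mem. Amer. Math. Soc. (2024), arXiv:2010.09069.
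\bibitem{DT} M. Drmota and R. Tichy, \emph{Sequences, Discrepancies and Applications}, Springer (1997).
\bibitem{DS} R. Duffin and A. Schaeffer, \emph{Khintchine's problem in metric Diophantine approximation}, Duke Math. J. \textbf{8} (1941), 243--255.
\bibitem{G} P. Gallagher, \emph{Metric simultaneous Diophantine approximation}, J. London Math. Soc. \textbf{37} (1962), 387--390.
\bibitem{GW} B. Green and A. Walker, \emph{Extremal problems for GCDs}, arXiv:2012.02078.
\bibitem{H} G. Harman, \emph{Metric Number Theory}, Oxford University Press (1998).
\bibitem{HVW} M. Hauke, S. Vazquez Saez and A. Walker, \emph{Proving the Duffin--Schaeffer conjecture without GCD graphs}, arXiv:2404.15123.
\bibitem{HTR} M. Hauke-Treuer and F. Ram\'irez, \emph{On metric multiplicative Diophantine approximation}, arXiv:2611.24582.
\bibitem{HR} S. Hesseling and F. Ram\'irez, \emph{Duffin--Schaeffer examples, real residue systems, and Bohr-set primes}, arXiv:2602.23511.
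\bibitem{HT} A. Hildebrand and G. Tenenbaum, \emph{Integers without large prime factors}, J. Th\'eor. Nombres Bordeaux \textbf{5} (1993), 411--484.
\bibitem{KM} D. Koukoulopoulos and J. Maynard, \emph{On the Duffin--Schaeffer conjecture}, Ann. of Math. \textbf{192} (2020), 251--307.
\bibitem{LTZ} Q. Li, B. Tan and Q.-L. Zhou, \emph{Inhomogeneous fiber refinement of Gallagher's theorem}, arXiv:2611.01781.
\bibitem{OAI} OpenAI, \emph{The weak inhomogeneous Duffin--Schaeffer conjecture}, preprint, 25 September 2026, github.com/openai/math.
\bibitem{R} F. Ram\'irez, \emph{Counterexamples, covering systems, and zero-one laws for inhomogeneous approximation}, Int. J. Number Theory \textbf{13} (2017), 633--654.
\bibitem{S} W. Schmidt, \emph{Metrical theorems on fractional parts of sequences}, Trans. Amer. Math. Soc. \textbf{110} (1964), 493--518.
\bibitem{Sz} P. Sz\"usz, \emph{\"Uber die metrische Theorie der Diophantischen Approximation}, Acta Math. Acad. Sci. Hungar. \textbf{9} (1958), 177--193.
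\bibitem{TZ} B. Tan and Q.-L. Zhou, \emph{Metric theory of inhomogeneous multiplicative Diophantine approximation}, arXiv:2612.20871.
\bibitem{V} J. Vaaler, \emph{On the metric theory of Diophantine approximation}, Pacific J. Math. \textbf{76} (1978), 527--539.
\bibitem{Yu2} H. Yu, \emph{On the metric theory of inhomogeneous Diophantine approximation: An Erd\H{o}s--Vaaler type result}, J. Number Theory \textbf{224} (2021), 243--273.
\bibitem{Yu} H. Yu, \emph{On the metric theory of multiplicative Diophantine approximation}, arXiv:2010.09004.
\end{thebibliography}
\end{document}
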